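# Physiological tremor and muscle activity beyond the cross-spectrum. Identification of reflex loops from unperturbed recordings

Claude

*Autonomous unpublished manuscript*

**We ask what unperturbed recordings of muscle activity and hand acceleration reveal about reflex loops in physiological tremor. Power, coherency and phase spectra cannot separate a reflex from a central drive of unknown spectrum. We prove that the joint distribution of the recordings can, provided that the reflex saturates. It determines the number of loops and, if there are any, their delays and filters, the mechanics of the hand and the spectrum of the Gaussian central drive. The observational noise may have any distribution, and a bounded non-Gaussian central oscillator may be present. For Gaussian drive, the activation functions are determined as well, and an explicit test detects every saturating reflex. With $N$ samples it resolves gains arbitrarily close to the optimal order $N^{-1/2}$.**

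## 1 Introduction

Synchronized muscle activity in enhanced physiological tremor may come from reflex loops or from a central oscillator (Elble and Koller 1990). Timmer et al. (1998b) sought to decide this from the electromyogram (EMG) and the acceleration of the hand (ACC), without any stimulus. They simulated a stochastic version of the model of Stein and Oguztöreli (1976) and found that a reflex shifts the ACC peak but leaves the phase spectrum unchanged. A disagreement between the resonance frequencies read from the two spectra was therefore taken as evidence of a reflex. This criterion does not recover the reflex itself. Whether several loops are involved remained open.

Later work on motor control has stressed that a closed loop should be perturbed in order to be identified (van der Kooij et al. 2005). The results for unperturbed systems that we know of need strong assumptions.

- Anderson and Gevers (1982) identify linear loops from spectra, under structural conditions on the disturbances and with the loop signals measured exactly.
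- Tugnait and Zhou (2000) admit noisy measurements. They identify the plant of a linear loop that has a non-Gaussian external input and Gaussian noise.
- Kopp et al. (2025) infer a delay from the power spectrum of a system driven by white noise. They treat nonlinear feedback numerically.
- Boussard et al. (2026) prove that a nonlinear delayed drift is identifiable if the forcing is white, the state is observed directly and the candidate lags are known.
- Sun and Wang (2026) show that an unrestricted source can imitate any feedback record. They detect feedback within a calibrated parametric family of sources.

In tremor the drive is hidden and colored, both channels are noisy, and the delays are unknown. We treat these three difficulties together, with no restriction on the order of the filters or the number of loops. The idea is that weighting the recordings exponentially shifts the hidden Gaussian drive, and so acts as a stimulus. A strong stimulus saturates the reflex. The cumulant generating function then develops jumps, and the loops can be read from them.

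The shift formula is that of Cameron and Martin (1944). Removing noise by a ratio of characteristic functions is in the spirit of Kotlarski (1967). Schennach and Hu (2013) showed that nonlinearity can identify a static regression with errors in both variables, and identification from limiting behavior is familiar in econometrics (Chamberlain 1986). To our knowledge the jump argument and the three theorems below are new.

Section 2 gives the model and shows what non-reflex mechanisms can imitate. Section 3 derives the signature of a reflex. Section 4 contains the identification theorems and the test.

## 2 Non-reflex mechanisms

### 2.1 Model and spectra

Time is discrete and $z$ is the lag operator. A *filter* $F=\sum_jF_jz^j$ has real, absolutely summable coefficients. Its transfer function is $F(\omega)=\sum_jF_je^{-ij\omega}$, and $F^*$ is its time reversal. It is *causal* if $F_j=0$ for $j<0$, and *strictly causal* if also $F_0=0$. A nonzero causal filter has $F(\omega)\ne0$ almost everywhere (a.e.; Rudin 1987, Theorem 17.18).

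The muscle activity $u$, the hand position $x$, and the recorded EMG $Y$ and ACC $X$ obey

$$
u=c+p+\sum_{k=1}^nH_kr_k,\qquad r_k(t)=f_k\big((L_kx)(t)\big),\qquad x=G(u+d+q),\tag{1}
$$

$$
Y=u+\eta_1,\qquad X=Dx+\eta_2,\qquad D=(1-z)^2.\tag{2}
$$

The filter $G$ describes the mechanics of the hand. Loop $k$ consists of an afferent filter $L_k$, an activation function $f_k$ and an efferent filter $H_k$. Its delay is the first lag at which $L_k$ is nonzero. The central drive is $c+p$. The forces $d+q$, such as the heart beat, do not appear in the EMG. Non-reflex mechanisms are the case $n=0$. We assume:

- **(A1)** $G\neq0$ and $H_k$ are causal, with $H_{k,0}>0$. Each $L_k$ is strictly causal, with $\sum_jL_{k,j}^2=1$. For $k\ne l$, $L_k$ is not a multiple of $z^jL_l$ for any integer $j$.
- **(A2)** $f_k$ is measurable and bounded, and $f_k(s)\to\pm1$ as $s\to\pm\infty$.
- **(A3)** $c$ and $d$ are independent, centered, stationary Gaussian processes. Their spectral densities satisfy $S_c>0$ a.e. and $S_d\ge0$.
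- **(A4)** $(p,q)$ is bounded by a constant and independent of $(c,d)$. Its law is otherwise arbitrary.
- **(A5)** $\eta_1$, $\eta_2$ and the noise-free system $(c,d,p,q,u,x)$ are mutually independent. The laws of $\eta_1$ and $\eta_2$ are arbitrary.

Any solution of (1) with bounded second moments is admitted. It need not be unique, and the linearized loop need not be stable.

The normalizations are conventions. Given a bounded activation function with two different limits, move its offset into $p$ and its amplitude into $H_k$. Move the delay of $H_k$ into $L_k$ and the scale of $L_k$ into $f_k$. If necessary, replace $(H_k,f_k(s),L_k)$ by $(-H_k,-f_k(-s),-L_k)$. Loops that differ only in delay and efferent filter count as one loop, whose further delays appear in $H_k$.

The combined model of Timmer et al. (1998b) is a special case with $n=1$. There $G$ and $H_1$ are second-order autoregressive filters, $c$ is the sum of white noise and an autoregressive process, and the reflex is the hyperbolic tangent of delayed length and velocity, which we take to enter as a weighted sum.

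Let $d=q=0$, and let the signals be stationary with spectral densities. Then

$$
S_Y=S_u+S_{\eta_1},\qquad S_X=|DG|^2S_u+S_{\eta_2},\qquad S_{XY}=DG\,S_u.\tag{3}
$$

The phase is thus that of $DG$ for every reflex, as the simulations indicated. But (3) also shows that the reflex enters only through $S_u$. This has three elementary consequences. The second is well known in closed-loop identification, and the third is the replay argument of Sun and Wang (2026).

**Proposition.** *In the setting of (3), let $S_u>0$ a.e.*

*(a) Some model with $n=0$ and Gaussian drive has the same power, coherency and phase spectra.*

*(b) If the $f_k$ are replaced by linear functions, the closed loop is stable and $p=0$, then some model with $n=0$ and Gaussian drive has the same law of $(Y,X)$.*

*(c) If the drive may have any law, some model with $n=0$ has the same law of $(Y,X)$.*

*Proof.* For (a), take a Gaussian drive with density $S_u$. For (b) and (c), take $u$ itself as the drive. In (b) it is Gaussian. ∎

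The peak-shift criterion therefore presupposes that the drive is nearly flat around the resonance. To do without such a hypothesis we need statistics beyond second order, a nonlinear reflex, and some restriction on the law of the drive.

### 2.2 Removal of the observational noise

Let $\mathcal V=\ell^1\times\ell^1$ be the Banach space of pairs $\theta=(a,b)$ of real summable sequences, and write $\langle a,u\rangle=\sum_ta(t)u(t)$. By (1),

$$
Z(\theta):=\langle a,u\rangle+\langle b,Dx\rangle=W(\theta)+V(\theta)+\sum_{k,t}h_{kt}(\theta)\,r_k(t),\tag{4}
$$

where

$$
\begin{aligned}
W(\theta)&=\langle a,c\rangle+\langle b,DG(c+d)\rangle,\\
V(\theta)&=\langle a,p\rangle+\langle b,DG(p+q)\rangle,\\
h_{kt}(\theta)&=\big(H_k^*a+(DGH_k)^*b\big)(t).
\end{aligned}
$$

Here $W$ is Gaussian, while $|V|$ and $\sum|h_{kt}|$ are at most $C\|\theta\|$. Throughout, $C$ denotes a constant that may change from line to line.

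It follows that $M(\theta)=\mathbb E\,e^{Z(\theta)}$ is finite and continuous on $\mathcal V$. It is entire, of order at most two, in complex multiples of $a$ and $b$. Define

$$
\Gamma(a,b)=\log M(a,b)-\log M(a,0)-\log M(0,b).
$$

For finitely supported $\theta$, let $\varphi(\theta)=\mathbb E\exp(i\langle a,Y\rangle+i\langle b,X\rangle)$.

**Lemma 1.** *The law of $(Y,X)$ determines $\Gamma$ on $\mathcal V$.*

*Proof.* Let $\theta$ have finite support. For small real $s$ the characteristic functions of the noises are nonzero, and by (A5) they cancel in

$$
\frac{\varphi(sa,sb)}{\varphi(sa,0)\,\varphi(0,sb)}=\frac{M(isa,isb)}{M(isa,0)\,M(0,isb)}.\tag{5}
$$

The right side is meromorphic in $s$, so its values for small real $s$ determine it. At $s=-i$ it equals $e^{\Gamma(\theta)}$. Continuity extends the result to $\mathcal V$. ∎

The non-Gaussian terms of (4) are bounded, so

$$
\lim_{\lambda\to\infty}\lambda^{-2}\Gamma(\lambda\theta)=B(\theta):=\operatorname{Cov}\big(W(a,0),W(0,b)\big).
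$$

The bilinear form $B$ has cross-spectral density $DG\,S_c$. Hence the recordings determine $DG\,S_c$.

For $n=0$, the remainder $\Gamma-B$ is a Lipschitz function of $\theta$, whatever the law of $(p,q)$. The next section shows that a reflex makes its large-scale limit discontinuous.

## 3 Reflex mechanisms

### 3.1 Exponential weights as a stimulus

Let $\mathbb P_\theta$ have density $\exp(W(\theta)-\frac12\operatorname{Var}W(\theta))$ with respect to the original probability. Under $\mathbb P_\theta$, every linear functional $g$ of $(c,d)$ stays Gaussian with the same variance and acquires the mean $\operatorname{Cov}(g,W(\theta))$ (Cameron and Martin 1944). The law of $(p,q)$ is unchanged, by (A4). Equation (1) still holds, since the two measures have the same null sets.

Put $g_k=L_kG(c+d)$. By (1), $L_kx-g_k$ is bounded by a constant. Under $\mathbb P_\theta$, the mean of $g_k(t)$ is

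$$
m_{kt}(\theta)=\operatorname{Cov}\big(g_k(t),W(\theta)\big).
$$

Let $\hat a,\hat b$ be the Fourier transforms of $a,b$. We normalize spectra so that unit white noise has density one. Then

$$
h_{kt}(\theta)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{it\omega}\,\overline{H_k}\,\big(\hat a+\overline{DG}\,\hat b\big)\,d\omega,\tag{6}
$$

$$
m_{kt}(\theta)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{it\omega}L_kG\,\big(S_c\,\hat a+(S_c+S_d)\,\overline{DG}\,\hat b\big)\,d\omega.\tag{7}
$$

These are continuous linear functionals on $\mathcal V$. Such a functional determines a.e. the two kernels that multiply $\hat a$ and $\hat b$, which we call its *$a$-part* and *$b$-part*. A functional is *mixed* if it depends on both $a$ and $b$.

**Lemma 2.** *(a) The $m_{kt}$ are mixed, and no two of them have proportional $a$-parts.*

*(b) If $F$ is a causal filter, $\mu$ is real and $\overline F=\mu L_kGS_c$ a.e., then $\mu=0$. In particular, $h_{kt}$ is not a multiple of $m_{kt}$.*

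*Proof.* (a) The factors $L_k$, $G$, $D$ and $S_c$ are nonzero a.e., so $m_{kt}$ is mixed. Proportional $a$-parts of $m_{kt}$ and $m_{ls}$ would make $L_k$ a multiple of $z^{t-s}L_l$. By (A1) this forces $k=l$. Comparing the first nonzero coefficients then gives $t=s$.

(b) The strictly causal filter $FL_kG$ has the real transfer function $\mu|L_kG|^2S_c$. It therefore equals its time reversal, and so vanishes. Hence $\mu=0$. If $h_{kt}=\mu m_{kt}$, we could take $F=H_k$ and obtain $H_k=0$, contrary to (A1). ∎

Call $\theta=(a,b)$ *regular* if $m_{kt}(a,b)$, $m_{kt}(a,0)$ and $m_{kt}(0,b)$ are nonzero for all $k,t$. Define

$$
\begin{aligned}
R(\theta)&=\operatorname{ess\,sup}V(\theta)+\sum_{k,t}h_{kt}(\theta)\operatorname{sgn}m_{kt}(\theta),\\
\rho(a,b)&=R(a,b)-R(a,0)-R(0,b).
\end{aligned}\tag{8}
$$

**Lemma 3.** *For regular $\theta$, as $\lambda\to+\infty$,*

$$
\Gamma(\lambda\theta)=\lambda^2B(\theta)+\lambda\rho(\theta)+o(\lambda).
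$$

*Proof.* Suppress the argument $\theta$, and put $\Delta=\sum h_{kt}\,(r_k(t)-\operatorname{sgn}m_{kt})$. This variable is bounded. By (4),

$$
\log M(\lambda\theta)=\tfrac12\lambda^2\operatorname{Var}W+\lambda\sum h_{kt}\operatorname{sgn}m_{kt}+\log\mathbb E_{\lambda\theta}\,e^{\lambda(V+\Delta)}.
$$

Fix $\varepsilon>0$. Choose a finite set $J$ of pairs $(k,t)$ such that the other terms contribute at most $\varepsilon$ to $|\Delta|$. Consider the event

$$
|g_k(t)-\lambda m_{kt}|\le\tfrac12\lambda|m_{kt}|\quad\text{for all }(k,t)\in J.
$$

Under $\mathbb P_{\lambda\theta}$ its complement has probability at most $Ce^{-\gamma\lambda^2}$, for some $\gamma>0$. On the event, (A2) and the boundedness of $L_kx-g_k$ give $|\Delta|\le2\varepsilon$ for large $\lambda$. With $\delta_\lambda=Ce^{C\lambda-\gamma\lambda^2}$ we obtain

$$
e^{-2\varepsilon\lambda}\big(\mathbb E\,e^{\lambda V}-\delta_\lambda\big)\le\mathbb E_{\lambda\theta}\,e^{\lambda(V+\Delta)}\le e^{2\varepsilon\lambda}\,\mathbb E\,e^{\lambda V}+\delta_\lambda.
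$$

Now $\lambda^{-1}\log\mathbb E\,e^{\lambda V}\to\operatorname{ess\,sup}V$, so $\delta_\lambda$ is negligible. Since $\varepsilon$ is arbitrary,

$$
\log M(\lambda\theta)=\tfrac12\lambda^2\operatorname{Var}W+\lambda R(\theta)+o(\lambda).
$$

The same argument applies to $(a,0)$ and $(0,b)$. Subtracting gives the claim. ∎

### 3.2 The jumps produced by a reflex

Let $\mathcal F$ be a countable family of nonzero continuous linear functionals that includes those in the definition of regularity. Let $\ell$ be a mixed functional. Call $\theta\in\ker\ell$ *generic* if every member of $\mathcal F$ that is not proportional to $\ell$ is nonzero at $\theta$. By Baire's theorem, generic points are dense in $\ker\ell$, and regular points are dense in $\mathcal V$.

Fix $v$ with $\ell(v)=1$. If $\theta$ is generic, no member of $\mathcal F$ vanishes at $\theta\pm\varepsilon v$, except for countably many $\varepsilon$. The *jump* of $\rho$ at $\theta$ is the limit of $\rho(\theta+\varepsilon v)-\rho(\theta-\varepsilon v)$ as $\varepsilon\downarrow0$ through the remaining values.

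**Lemma 4.** *If $m_{kt}=\gamma\ell$ for some $k,t$, the jump at each generic $\theta$ is $2\operatorname{sgn}(\gamma)\,h_{kt}(\theta)$, and it is nonzero at some generic $\theta$. If no $m_{kt}$ is proportional to $\ell$, all the jumps are zero.*

*Proof.* In (8), $\operatorname{ess\,sup}V(\theta)$ is Lipschitz in $\theta$, and $\theta\mapsto(h_{kt}(\theta))_{k,t}$ is continuous into $\ell^1$. A sign factor is constant for small $\varepsilon$ unless its functional is proportional to $\ell$. By dominated convergence, only those exceptional terms contribute to the jump.

The functionals $m_{kt}(a,0)$ and $m_{kt}(0,b)$ are not mixed, so they are not exceptional. By Lemma 2(a), at most one $m_{kt}$ is exceptional. This gives the formula. By Lemma 2(b), $h_{kt}$ does not vanish identically on $\ker\ell$. Being continuous, it does not vanish at all generic points. ∎

**Lemma 5.** *If $n\ge1$, then $\rho(2a,b)\neq2\rho(a,b)$ for some $(a,b)$ such that $(a,b)$ and $(2a,b)$ are both regular.*

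*Proof.* Take $\ell=m_{10}$, and add the functionals $(a,b)\mapsto m_{kt}(2a,b)$ to $\mathcal F$. None of them is proportional to $\ell$. Indeed, the $a$-parts would force $(k,t)=(1,0)$ and the factor 2, while the $b$-parts would then force the factor 1. By the proof of Lemma 4, $(a,b)\mapsto\rho(2a,b)$ has no jump across $\ker\ell$. But $2\rho$ has one. ∎

## 4 Results

Primes denote a second model. For stationary ergodic recordings, one infinitely long record determines the law of $(Y,X)$, and hence everything that Theorems 1 and 2 identify.

### 4.1 Number of loops, delays and central drive

**Theorem 1.** *Suppose two models satisfy (A1)–(A5) and give the same law of $(Y,X)$. Then $n=n'$. If $n\ge1$, then, after renumbering the loops,*

$$
G=G',\qquad S_c=S_c',\qquad S_d=S_d',\qquad L_k=L_k',\qquad H_k=H_k'\quad(1\le k\le n).
$$

*Proof.* By Lemma 1, $\Gamma=\Gamma'$. Hence $DGS_c=DG'S_c'$, and by Lemma 3, $\rho=\rho'$ at all points that are regular for both models. Let $\mathcal F$ contain the functionals of both.

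Fix a loop $k$ of the first model and take $\ell=m_{k0}$. By Lemma 4, $\rho$ jumps across $\ker\ell$, so $\rho'$ does too. Thus there are $l$, $j$ and $\gamma\ne0$ with

$$
m'_{lj}=\gamma\,m_{k0}.\tag{9}
$$

Put $\sigma=\operatorname{sgn}\gamma$. Equality of the jumps gives $\sigma h'_{lj}=h_{k0}$ at generic points, and therefore on all of $\ker\ell$. So for some real $\mu$,

$$
\sigma h'_{lj}-h_{k0}=\mu\,m_{k0}.\tag{10}
$$

By (6) and (7), the $a$-part of (10) reads

$$
\overline{\sigma z^jH_l'-H_k}=\mu L_kGS_c.
$$

If $j\ge0$, the filter under the bar is causal, and Lemma 2(b) gives $\mu=0$. If $j<0$, multiply by $e^{-ij\omega}$ and use the $a$-part of (9) to obtain

$$
\overline{\sigma H_l'-z^{-j}H_k}=(\mu/\gamma)\,L_l'G'S_c'.
$$

This filter is causal, so Lemma 2(b) for the second model gives $\mu=0$.

In both cases $\sigma z^jH_l'=H_k$. Both $H_l'$ and $H_k$ begin with a positive coefficient at lag zero. Hence $j=0$, $\sigma=1$ and $H_l'=H_k$.

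The remaining parameters follow in turn.

1. The $b$-part of (10) gives $DG'H_k=DGH_k$, so $G'=G$.
2. Then $DGS_c=DG'S_c'$ gives $S_c'=S_c$.
3. The $a$-part of (9) gives $L_l'=\gamma L_k$. Since $\gamma>0$ and both filters are normalized, $\gamma=1$.
4. The $b$-part of (9) gives $S_d'=S_d$.

The map $k\mapsto l$ is injective because the $L_k$ are distinct. Thus $n\le n'$, and by symmetry $n=n'$. ∎

In particular, no sum of a Gaussian drive and an independent bounded central oscillator can imitate a saturating reflex. Nor can a smaller number of loops imitate a larger one.

### 4.2 Activation functions

Write $\xi=c+d$ for the total Gaussian input and $y=u+d+q$ for the total force, so that $x=Gy$. We add three assumptions.

- **(B1)** $p$ and $q$ are constants, the $f_k$ are continuous, and $\log(S_c+S_d)$ is integrable.
- **(B2)** The noise-free system is stationary. The spectral measure of $y-\mathbb Ey$ has no mass on the zeros of $DG$.
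- **(B3)** For every $t$, $(y(s))_{s\le t}$ is conditionally independent of $(c,d)$ given $(\xi(s))_{s\le t}$.

The spectral condition in (B2) holds if $y$ has a spectral density. It also holds if $y$ is ergodic and $G(\omega)$ never vanishes, as for an autoregressive hand. Assumption (B3) says that the loop does not anticipate its inputs and feels $c$ and $d$ only through their sum. It holds, for example, if $y(t)$ is a function of $(\xi(s))_{s\le t}$.

**Theorem 2.** *If both models in Theorem 1 also satisfy (B1)–(B3), there are constants $\gamma_k$ such that $f_k(s)=f_k'(s+\gamma_k)$ for all $s$.*

The translations cannot be avoided, since an accelerometer does not record the resting position.

*Proof.* Let $n\ge1$. By Theorem 1 the filters and the Gaussian spectra of the two models agree.

*Step 1: the law of the force.* By (B2), the functions $e^{it\omega}DG(\omega)$ span the $L^2$ space of the spectral measure of $y-\mathbb Ey$. So $y-\mathbb Ey$ is a mean-square limit of linear combinations of values of $Dx$. The coefficients can be chosen from $G$ and the spectrum of $Dx$ alone. In particular, $Dx$ and $y$ generate the same $\sigma$-field.

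By (1), $\xi$ is a function of $y$. Letting $t\to\infty$ in (B3) shows that the conditional law of $d$ given $y$ is its conditional law given $\xi$, which is Gaussian. Since $u=y-d-q$, it follows that

$$
\mathbb E\big[e^{\zeta\langle a,u\rangle}\,\big|\,Dx\big]\ne0\quad\text{almost surely, for every complex }\zeta.\tag{11}
$$

Fix $a$, and consider the meromorphic function $Q(\zeta)=M(\zeta a,0)/M'(\zeta a,0)$. From $\Gamma=\Gamma'$ and analytic continuation,

$$
M(\zeta a,b)=Q(\zeta)\,M'(\zeta a,b)\,\frac{M(0,b)}{M'(0,b)}\qquad\text{for all real }b.\tag{12}
$$

If $Q(\zeta)=0$, then $M(\zeta a,b)=0$ for all $b$. By uniqueness of Laplace transforms this contradicts (11). By symmetry, $Q$ has no poles either.

The numerator and denominator of $Q$ are thus entire functions of order at most two with the same zeros. By Hadamard's factorization theorem, $Q$ is the exponential of a polynomial of degree at most two. On the real axis $\log Q(\zeta)=O(|\zeta|)$, by (4) and $S_c=S_c'$. The polynomial is therefore linear. Differentiating at zero gives

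$$
\log Q(\zeta)=\zeta\,(\mathbb Eu-\mathbb Eu')\sum_ta(t).
$$

Given $b$, choose $a=-(DG)^*b$. Since $D$ annihilates constants, $\sum_t a(t)=0$, so $Q=1$. Also $Z(a,b)=\langle b,DGd\rangle$, which has the same law in both models. Hence $M(a,b)=M'(a,b)$, and (12) at $\zeta=1$ gives $M(0,b)=M'(0,b)$.

So $Dx$ has the same law in both models, and so does $y-\mathbb Ey$. We may therefore realize the two forces on one probability space, with $y'=y+\text{const}$. Each model's equation (1) then recovers its input, $\xi$ or $\xi'$, from this path.

*Step 2: the inputs coincide.* Because the $L_k$ are strictly causal, $y(t)-\xi(t)$ is a function of $(y(s))_{s<t}$. So is the past of $\xi$. With (B3) this gives

$$
y(t)-\mathbb E[y(t)\mid y(s),\,s<t]=\xi(t)-\mathbb E[\xi(t)\mid\xi(s),\,s<t].
$$

The same holds for $\xi'$, with the same left side. Thus $\xi$ and $\xi'$ have the same innovations.

A centered stationary Gaussian process with integrable log spectral density is a moving average of its innovations, with coefficients determined by that density (Brockwell and Davis 1991, Sections 5.7–5.8). Hence $\xi=\xi'$.

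Define the constants $\gamma_k=L_kG(y'-y)$, and put $\Delta_k(s)=f_k(s)-f_k'(s+\gamma_k)$. Subtracting the two versions of (1) at time zero yields, for some constant $C_0$,

$$
\sum_k\sum_{j\ge0}H_{k,j}\,\Delta_k\big((L_kx)(-j)\big)=C_0\quad\text{almost surely.}\tag{13}
$$

*Step 3: isolating one term.* Each $\Delta_k$ is bounded, continuous and vanishes at $\pm\infty$. Equation (13) also holds under every $\mathbb P_{\lambda\theta}$. For regular $\theta$ and $\lambda\to\infty$, each term tends to zero in probability. Since $H_k$ is summable, $C_0=0$.

Now fix $k$ and take a generic $\theta\in\ker m_{k0}$. All terms except $H_{k,0}\Delta_k((L_kx)(0))$ still tend to zero, so this term does too. Moreover,

$$
(L_kx)(0)=g_k(0)+\text{const}+\sum_l(L_kGH_lr_l)(0).
$$

The last sum involves only $r_l(t)$ with $t<0$, and these converge in probability to $\operatorname{sgn}m_{lt}(\theta)$. The law of $g_k(0)$ is a nondegenerate Gaussian that does not depend on $\lambda$. Hence $(L_kx)(0)$ converges in law to a nondegenerate Gaussian variable, at which $\Delta_k$ vanishes almost surely. By continuity, $\Delta_k\equiv0$. ∎

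### 4.3 A test for reflex contributions

Let $p=q=0$. Nonzero constants could be absorbed into the $f_k$ and $\eta_1$. We assume in addition:

- **(C)** $(c,d,\eta_1,\eta_2)$ is stationary and ergodic. The reflex-free recording $(c+\eta_1,\;DG(c+d)+\eta_2)$ has summable strong mixing coefficients.

This covers stable autoregressive moving-average drives, rational $G$, and independent, identically distributed noise of any law.

Testing time series by empirical characteristic functions goes back at least to Epps (1987). We use the combination

$$
I(a,b)=\varphi(2a,b)\,\varphi(a,0)^2\,\varphi(0,b)-\varphi(a,b)^2\,\varphi(2a,0).\tag{14}
$$

List the finitely supported rational pairs, up to time shifts, as $\theta_1,\theta_2,\dots$, with $\theta_j$ supported in $\{1,\dots,j\}$. Repetitions are allowed. Given $N$ samples, form $\hat I(\theta_j)$ by replacing each $\varphi$ in (14) by the corresponding average over all windows of length $j$. Choose $\tau_N\to\infty$ with $\tau_N=o(\sqrt N)$. The test declares a reflex when

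$$
T_N=\sum_{j\le N/2}2^{-j}\,|\hat I(\theta_j)|>\frac{\tau_N}{\sqrt N}.\tag{15}
$$

It requires no model fit and no estimate of the noise.

**Theorem 3.** *Assume (A1)–(A5), (C) and $p=q=0$.*

*(a) If $n=0$, the probability of declaring a reflex is $O(1/\tau_N)$.*

*(b) If $n\ge1$ and $(Y,X)$ is stationary and ergodic, this probability tends to one.*

*(c) Let $n\ge1$, let the $f_k$ be Lipschitz, and replace each $H_k$ by $\kappa_NH_k$ with $\kappa_N\downarrow0$. If $\kappa_N\sqrt N/\tau_N\to\infty$, the probability still tends to one.*

*(d) In the family of (c), let $\eta_1,\eta_2$ be white Gaussian with positive variances. If $\kappa_N\sqrt N\to0$, then for any test the difference between its rejection probabilities with and without the reflex tends to zero.*

*Proof.* (a) For $n=0$ we have $\varphi(a,b)=\varphi(a,0)\varphi(0,b)e^{-B(a,b)}$. Since $B$ is linear in $a$, $I\equiv0$.

The covariance of two bounded variables is at most a constant times their strong mixing coefficient (Ibragimov and Linnik 1971, Theorem 17.2.1). So each window average has variance at most $Cj/N$. Expression (14) is a polynomial in numbers of modulus at most one, and hence Lipschitz in them. Therefore

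$$
\mathbb E\,T_N\le CN^{-1/2}\sum_j2^{-j}\sqrt j,
$$

and Markov's inequality proves (a).

(b) Suppose $I(\theta_j)=0$ for all $j$. By continuity and stationarity, $I$ then vanishes at every finitely supported pair. By (5), analytic continuation and continuity, $\Gamma(2a,b)=2\Gamma(a,b)$ on $\mathcal V$. Lemma 3 gives $\rho(2a,b)=2\rho(a,b)$ wherever both points are regular, contrary to Lemma 5.

So $I(\theta_j)\ne0$ for some $j$. By the ergodic theorem $T_N$ stays bounded away from zero, while the threshold tends to zero.

(c) Write $\kappa=\kappa_N$, and keep $h_{kt}$ and $\rho$ for the unscaled filters. By (1), $L_kx=g_k+O(\kappa)$ uniformly. Hence

$$
Z(\theta)=W(\theta)+\kappa Z_1(\theta)+O(\kappa^2),\qquad Z_1(\theta)=\sum_{k,t}h_{kt}(\theta)f_k(g_k(t)).
$$

The error bound is deterministic and uniform over time shifts of $\theta$. Put $F_k(\mu)=\mathbb Ef_k(g_k(0)+\mu)$ and

$$
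A(\theta)=\frac{\mathbb E[Z_1(\theta)e^{W(\theta)}]}{\mathbb E\,e^{W(\theta)}}=\sum_{k,t}h_{kt}(\theta)\,F_k(m_{kt}(\theta)).\tag{16}
$$

The first expression is entire in complex multiples of $\theta$. The second, valid for real $\theta$, shows that $A$ is continuous on $\mathcal V$.

Let $\varphi_0$ be the characteristic function of the reflex-free recording. Expand the exponential in each window average. Apply the variance bound of (a) to the leading term and the ergodic theorem to the term of order $\kappa$. Since $N^{-1/2}=o(\kappa)$, the average equals

$$
\varphi_0(\theta)\big(1+\kappa A(i\theta)\big)+o_P(\kappa).
$$

Put $\Gamma_1(a,b)=A(a,b)-A(a,0)-A(0,b)$. Substitution into (14) gives $\hat I=\kappa I_1+o_P(\kappa)$, where

$$
I_1(a,b)=\varphi_0(a,b)^2\,\varphi_0(2a,0)\,\big[\Gamma_1(2ia,ib)-2\Gamma_1(ia,ib)\big].
$$

Suppose $I_1(\theta_j)=0$ for all $j$. Since $\varphi_0\ne0$ near the origin, the continuation used in (b) gives $\Gamma_1(2a,b)=2\Gamma_1(a,b)$ on $\mathcal V$. But $F_k(\mu)\to\pm1$ as $\mu\to\pm\infty$, so (16) shows that $\Gamma_1(\lambda\theta)/\lambda\to\rho(\theta)$ at regular points. This again contradicts Lemma 5.

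Thus $I_1(\theta_j)\ne0$ for some $j$, and $T_N\ge2^{-j}\kappa\,(|I_1(\theta_j)|+o_P(1))$. This exceeds the threshold with probability tending to one.

(d) Drive the models with and without the reflex by the same $(c,d)$. Their noise-free signals differ by at most $C\kappa$ at each time. Conditionally on these signals, the two recordings are Gaussian with the same covariance, and their Kullback–Leibler divergence is at most $CN\kappa^2$. By joint convexity, the same bound holds unconditionally. Pinsker's inequality completes the proof. ∎

Since $\tau_N$ may grow arbitrarily slowly, (c) and (d) show that $N^{-1/2}$ is the detection limit for the gain under white Gaussian noise. Not knowing the mechanics, the drive spectrum or the delays does not change this order.

## 5 Summary

We studied whether reflex loops can be separated from central drive without perturbing the hand. Spectra alone cannot do this when the drive spectrum is unknown. This does not refute the physiological conclusion of Timmer et al. (1998b), but it shows that their criterion rests on an assumption about the drive.

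For saturating reflexes that assumption can be dropped. The law of EMG and ACC determines the number of loops. If there is at least one, it also determines their delays and filters, the mechanics of the hand, and the spectra of the Gaussian central drive and of the Gaussian unmeasured force. For Gaussian inputs it determines the activation functions too. In that case it yields $|DG|^2(S_c+S_d)$, the noise-free tremor spectrum that would remain if all loops were cut.

These results are theoretical, and no data were analyzed. Theorems 1 and 2 establish uniqueness but give no estimator with a convergence rate. Theorem 3 is asymptotic, and its threshold has not been calibrated for short records. Its constants may be poor if the tremor barely reaches the nonlinear range of the reflex. The test also requires Gaussian inputs: against a bounded non-Gaussian oscillator we have proved identifiability only. Cross talk between the sensors and signal-dependent EMG noise lie outside the model.

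## References

Anderson BDO, Gevers MR (1982) Identifiability of linear stochastic systems operating under linear feedback. Automatica 18:195–213

Boussard J, Debouchage A, Saulus T (2026) Identifiability guarantees for drivers and dynamics of delayed physical systems. arXiv:2609.37944

Brockwell PJ, Davis RA (1991) Time series: theory and methods, 2nd edn. Springer, New York

Cameron RH, Martin WT (1944) Transformations of Wiener integrals under translations. Ann Math 45:386–396

Chamberlain G (1986) Asymptotic efficiency in semi-parametric models with censoring. J Econometrics 32:189–218

Elble RJ, Koller WC (1990) Tremor. Johns Hopkins University Press, Baltimore

Epps TW (1987) Testing that a stationary time series is Gaussian. Ann Stat 15:1683–1698

Ibragimov IA, Linnik YV (1971) Independent and stationary sequences of random variables. Wolters-Noordhoff, Groningen

Kopp RA, Klapp SHL, Gupta D (2025) Inference of time delay in stochastic systems. arXiv:2507.10429

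Kotlarski I (1967) On characterizing the gamma and the normal distribution. Pacific J Math 20:69–76

Rudin W (1987) Real and complex analysis, 3rd edn. McGraw-Hill, New York

Schennach SM, Hu Y (2013) Nonparametric identification and semiparametric estimation of classical measurement error models without side information. J Am Stat Assoc 108:177–186

Stein RB, Oguztöreli MN (1976) Tremor and other oscillations in neuromuscular systems. Biol Cybern 22:147–157

Sun K, Wang B (2026) Source–grid coupling in power system oscillations: observational equivalence, feedback detectability, and modal interaction. arXiv:2609.20943

Timmer J, Lauk M, Pfleger W, Deuschl G (1998b) Cross-spectral analysis of physiological tremor and muscle activity. II. Application to synchronized EMG. Biol Cybern 78:359–368

Tugnait JK, Zhou Y (2000) On closed-loop system identification using polyspectral analysis given noisy input-output time-domain data. Automatica 36:1795–1808

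van der Kooij H, van Asseldonk E, van der Helm FCT (2005) Comparison of different methods to identify and quantify balance control. J Neurosci Methods 145:175–203
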